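\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{White's Exchange Conjecture for Powers of Representable Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{\subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a matroid or discrete polymatroid that is representable over some field. We show that any two sequences of bases of $\Gamma$ with the same product are connected by symmetric exchanges, provided that the first two bases may also be repartitioned freely. We deduce that White's conjecture holds in its original form for every power $\Gamma^c$ with $c\ge 2$: the toric ideal is generated by symmetric exchange binomials. By Larson's counterexample, this is false for $c=1$.
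\end{abstract}

\ssection{Introduction}

The toric ideal of a matroid records when two collections of bases use the same elements with the same multiplicities. White \cite{white} conjectured that two such collections always differ by a sequence of symmetric exchanges, and Herzog and Hibi \cite{hh} extended the conjecture to discrete polymatroids. It holds for graphic matroids \cite{blasiak} and for lattice path matroids and polymatroids, where Schweig \cite{schweig} showed that the exchange binomials even form a Gr\"obner basis. It also holds for strongly base orderable matroids \cite{lm}, paving matroids \cite{yy}, and regular matroids, split matroids and matroids of rank at most five \cite{ercan}. For general matroids it holds up to saturation \cite{lm}, and in degrees that are large compared with the rank \cite{lason}.

Two recent examples, both binary, limit what can be true in general. The toric ideal of the Fano matroid has no quadratic Gr\"obner basis \cite{bcllm,dfmr}, and Larson \cite{larson} disproved White's conjecture using two pairs of bases in a matroid of rank nine. Ercan \cite{ercan} then showed that for Larson's matroid and its relaxations, the failure disappears when the base polytope is dilated by a factor of at least two.

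We show that this happens for every representable matroid and polymatroid, over every field. Theorem \ref{main} says that symmetric exchanges connect any two sequences of bases with the same product, as soon as one fixed pair of positions may be repartitioned at will. All of these moves are quadratic, so the theorem contains the weak form of White's conjecture for representable polymatroids. Because the extra moves are confined to a single pair, it also gives the original conjecture for all powers $\Gamma^c$ with $c\geq 2$ (Theorem \ref{powers}). We do not treat nonrepresentable matroids, and we do not decide whether the free pair is needed for sequences of length at least three.

As in \cite{blasiak} and \cite{schweig}, the task is to prove that a graph is connected. We restrict the Pl\"ucker vector to one component and show that the result extends to a cocycle of a Koszul complex. The obstructions to doing so vanish by Theorem \ref{vanishing}, apart from two that we handle directly.

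\ssection{Preliminaries}

Our reference for matroids is \cite{oxley}. Following \cite{schweig}, we view a discrete polymatroid as a set of monomials, and write $d_i(m)$ for the exponent of $x_i$ in $m$.

\ssubsection{Representable polymatroids}

\begin{definition}
A discrete polymatroid $\Gamma$ is \emph{representable} if there are finite-dimensional subspaces $U_i$ of a vector space over a field $\F$ such that
\[
m\in\Gamma \iff \sum_{i\in I}d_i(m)\le \dim\sum_{i\in I}U_i\ \text{ for every set of indices } I.
\]
\end{definition}

Representable matroids are the case in which every $U_i$ has dimension at most one. The \emph{bases} of $\Gamma$ are its monomials of maximal degree, and this degree is its \emph{rank}.

Suppose $m$ and $m'$ are bases, $i\neq j$, and $\frac{x_j}{x_i}m$ and $\frac{x_i}{x_j}m'$ are also bases. We call the passage from the first pair to the second a \emph{swap}. It is a \emph{symmetric exchange} if $d_i(m)>d_i(m')$ and $d_j(m)<d_j(m')$. In any discrete polymatroid, each $i$ with $d_i(m)>d_i(m')$ takes part in a symmetric exchange with some $j$ \cite{hh}. For matroids, every swap is a symmetric exchange. In general we have the following.

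\begin{lemma}\label{swap}
In a discrete polymatroid, every swap is a symmetric exchange, the reverse of one, or one followed by the reverse of another.
\end{lemma}

\begin{proof}
Let $(\tilde m,\tilde m')$ be the result of the swap, and put $a=d_i(m)-d_i(m')$ and $b=d_j(m)-d_j(m')$. The corresponding differences for $(\tilde m,\tilde m')$ are $a-2$ and $b+2$. The swap is a symmetric exchange if $a\ge1$ and $b\le-1$, and the reverse of one if $a\le 1$ and $b\ge-1$.

Up to interchanging $(m,i)$ with $(m',j)$, the remaining case is $a\ge2$ and $b\ge0$. Since $b+2>0$, there is a symmetric exchange from $(\tilde m,\tilde m')$ to a pair
\[
\Big(\frac{x_l}{x_j}\tilde m,\ \frac{x_j}{x_l}\tilde m'\Big)=\Big(\frac{x_l}{x_i}m,\ \frac{x_i}{x_l}m'\Big).
\]
Here $l\ne i$ because $a-2\ge 0$. Hence $d_l(m)<d_l(m')$, and the same pair arises from $(m,m')$ by a symmetric exchange.
\end{proof}

\ssubsection{Toric ideals}

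The \emph{toric ideal} of $\Gamma$ is the kernel of the ring map $Y_m\mapsto m$, where there is one variable $Y_m$ for each basis. The coefficient field is arbitrary and unrelated to $\F$. A symmetric exchange from $(m,m')$ to $(\tilde m,\tilde m')$ gives the \emph{symmetric exchange binomial} $Y_mY_{m'}-Y_{\tilde m}Y_{\tilde m'}$. White's conjecture for $\Gamma$ asserts that these binomials generate the toric ideal.

The toric ideal is spanned by the differences of monomials with the same image. By Lemma \ref{swap}, the conjecture therefore holds for $\Gamma$ if any two sequences of bases with the same product are connected by swaps.

\ssubsection{Koszul complexes}\label{koszul}

Let $(v_e)_{e\in E}$ be a finite family of vectors spanning an $r$-dimensional space $V$ over $\F$. For $F\subseteq E$, let $V_F$ be the span of the corresponding vectors and let $\rk F=\dim V_F$. For $f\in\Sym V$, let $\ord_F f$ be the largest $s$ such that $f$ lies in the $s$th power of the ideal generated by $V_F$, with $\ord_F0=\infty$. We use the same notation in subquotients of $V$.

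Write $\ep_e$ for the standard basis vectors of $\F^E$. We write $\ep_A$ and $v_A$ for wedge products over $A\subseteq E$, taken in a fixed order. The \emph{Pl\"ucker vector} $\pi=\sum_B\pi_B\ep_B$ is the wedge product of a basis of the space $\{\sum_e h(v_e)\ep_e: h\in V^*\}$. Thus $\pi_B\neq0$ exactly when $B$ is a basis.

Fix an integer $n\ge0$ and a submodular function $g:2^E\to\mathbb Z$ with $g(\emptyset)=0$. For $j\geq0$ put
\[
K^j=\Lambda^{n+j}\F^E\otimes\Sym^jV,
\]
and let $d:K^j\to K^{j+1}$ be left multiplication by $\sum_e\ep_e\otimes v_e$. For a set $A$ of size $n+j$, define the submodular function
\[
\rho_A(F)=g(F)+|A\cap F|.
\]
For a possibly empty chain $\sigma=(F_1\subsetneq\dots\subsetneq F_p)$ of subsets of $E$, define
\begin{align*}
S_\sigma(A)&=\{f\in\Sym^jV:\ \ord_Ff>\rho_A(F)\text{ for all }F\in\sigma\},\\
K^j_\sigma&=\bigoplus_{|A|=n+j}\ep_A\otimes S_\sigma(A).
\end{align*}

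\begin{lemma}\label{exact}
Each $K_\sigma$ is a subcomplex of $K$ and is exact in every degree $j>0$. The kernel of $d$ on $K^0$ is $\pi\wedge\Lambda^{n-r}\F^E$.
\end{lemma}

\begin{proof}
Choose a basis $B\subseteq E$ such that $B\cap F$ spans $V_F$ for each $F\in\sigma$, and let $(h_b)_{b\in B}$ be the dual basis. Put $\eta_b=\sum_eh_b(v_e)\ep_e$ for $b\in B$, and $\eta_e=\ep_e$ for $e\notin B$. These vectors form a basis of $\F^E$, and $d$ is multiplication by $\sum_{b\in B}\eta_b\otimes v_b$.

For $F\in\sigma$, the $\eta_e$ with $e\notin F$ form a basis of $\F^{E\setminus F}$. So for each $s$, the $\ep_A$ with $|A\cap F|\le s$ have the same span as the $\eta_A$ with $|A\cap F|\le s$. Give the monomial $\eta_A\otimes\prod_bv_b^{\alpha_b}$ the multidegree $\beta=\alpha-\mathbf 1_A\in\mathbb Z^E$. Then $K_\sigma$ is spanned by the monomials with $\sum_{e\in F}\beta_e>g(F)$ for all $F\in\sigma$. As $d$ preserves multidegrees, $K_\sigma$ is a direct sum of multigraded pieces of $K$.

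A piece with $\beta_b\ge0$ for some $b\in B$ is exact, since removing $\eta_b$ and dividing by $v_b$ is a contracting homotopy. The other pieces lie in degree $0$ and together span $\eta_B\wedge\Lambda^{n-r}\F^E$.
\end{proof}

\ssubsection{Chains of subsets}\label{chains}

Let $C^j_p=\bigoplus_{|\sigma|=p}K^j_\sigma$, so that $C^j_0=K^j$. Let $\partial:C^j_p\to C^j_{p-1}$ be the alternating sum of the inclusions obtained by omitting one member of a chain. It commutes with $d$. The complex $(C^j_\bullet,\partial)$ is the direct sum, over the sets $A$ of size $n+j$, of the complexes
\[
N(A)=\bigoplus_\sigma S_\sigma(A).
\]

This construction imitates the removal of unstable strata in geometric invariant theory \cite{teleman}. It is related in spirit to work on the cohomology of tautological bundles of matroids \cite{eur,bf}, and Liu \cite{liu} has reduced the weak form of White's conjecture to a vanishing problem for those bundles. We use no results from these papers.

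\begin{lemma}\label{stairs}
Let $x\in C^j_p$. Suppose that $dx$ is a $\partial$-boundary and that $H_{p+i-1}(C^{j+i}_\bullet)=0$ for all $i\ge2$. Then $d(x-\partial y)=0$ for some $y\in C^j_{p+1}$.
\end{lemma}

\begin{proof}
We use descending induction on $j$, noting that $K^j=0$ for large $j$. Write $dx=\partial x'$ with $x'\in C^{j+1}_{p+1}$. Then $\partial dx'=0$, so $dx'$ is a boundary by the case $i=2$ of the hypothesis. By induction and Lemma \ref{exact}, $x'=dy+\partial y'$ for some $y$ and $y'$. Hence $dx=\partial dy=d\partial y$.
\end{proof}

Fix $A$ with $j=|A|-n\ge1$, and write $\rho=\rho_A$. By submodularity, there is a largest set $\overline F$ minimizing $\rho$ among the supersets of $F$. If $F\subseteq F'$, then
\[
\rho(\overline F\cup\overline{F'})\le\rho(\overline F)+\rho(\overline{F'})-\rho(\overline F\cap\overline{F'})\le\rho(\overline{F'}),
\]
so $\overline F\subseteq\overline{F'}$. Thus $F\mapsto\overline F$ is a closure operator. A set $F$ is \emph{closed} exactly when $\rho(F')>\rho(F)$ for every $F'\supsetneq F$, and intersections of closed sets are closed. Let $G=G_A$ be the closure of $\emptyset$. It is the largest minimizer of $\rho$, and $\rho(G)\le0$.

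Let $N^{\rm cl}(A)\subseteq N(A)$ be the subcomplex indexed by chains of closed sets. If $\rho(G)=0$, let $\overline N(A)$ be the quotient of $N^{\rm cl}(A)$ obtained by discarding the chains that contain $G$ and mapping all other coefficients to $\Sym^j(V/V_G)$.

\begin{lemma}\label{closed}
If $\rho(G)<0$, then $N(A)$ is exact. If $\rho(G)=0$, then the maps $N(A)\leftarrow N^{\rm cl}(A)\to\overline N(A)$ induce isomorphisms on homology. In either case $H_p(N(A))=0$ for $p\ge j$.
\end{lemma}

\begin{proof}
If $\ord_Ff>\rho(F)$, then $\ord_{\overline F}f>\rho(\overline F)$. Hence the usual prism operator
\[
(F_1,\dots,F_p)\mapsto\sum_i(-1)^{i-1}(F_1,\dots,F_i,\overline{F_i},\dots,\overline{F_p}),
\]
with sequences containing a repetition read as zero, is defined on $N(A)$. It is a homotopy between the identity and the retraction onto $N^{\rm cl}(A)$ given by closure.

The elements of $N^{\rm cl}(A)$ whose coefficients all satisfy $\ord_Gf>\rho(G)$ form an exact subcomplex, because adjoining $G$ to a chain is a contracting homotopy. This subcomplex is everything if $\rho(G)<0$, and is the kernel of the map to $\overline N(A)$ if $\rho(G)=0$.

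Finally, $\rho$ is positive and strictly increasing along each chain of $\overline N(A)$. A chain with a nonzero coefficient has all its values below $j$, and so has at most $j-1$ members.
\end{proof}

Our first application is an exterior analogue of the primary decomposition of products of ideals of linear forms, due to Conca and Herzog \cite{ch}. We use Edmonds' theorem \cite{edmonds} that a set is a union of $s$ independent sets if and only if each of its subsets $S$ satisfies $|S|\le s\rk S$.

\begin{lemma}\label{span}
Let $t\geq 2$, and let $X\subseteq E$ be a spanning set of size $tr-j$ such that $\delta(S)=t\rk S-|S|\geq 0$ for all $S\subseteq X$. Suppose $\Theta\in\Lambda^jV$ satisfies $\Theta\wedge v_D=0$ whenever $D\subseteq X$ and $X\setminus D$ is a disjoint union of $t-1$ bases. Then
\[
\Theta\in\sum_{S\subseteq X,\ \delta(S)<j}\Lambda^{\delta(S)+1}V_S\wedge\Lambda^{j-\delta(S)-1}V .
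\]
\end{lemma}

\begin{proof}
We may assume $j\le r$. Let $Z$ be the kernel of $\F^X\to V$. Apply the constructions above to the coordinate functionals in $Z^*$, indexed by $X$, with
\[
n=(t-1)r,\qquad g(F)=(t-1)\big(\rk(X\setminus F)-r\big).
\]
Here $\rk$ still refers to the vectors $v_e$. The Pl\"ucker vector $\pi^*$ of this dual configuration is the wedge product of a basis of $Z$. By Lemma \ref{exact}, lifting to $\Lambda^j\F^X$ and multiplying by $\pi^*$ identifies $\Lambda^jV$ with the kernel of $d$ on $K^0$. If $\varphi$ corresponds to $\Theta$, then $\ep_{X\setminus D}$ occurs in $\varphi$ exactly when $\Theta\wedge v_D\ne0$.

For $Y\subseteq X$ of size $n$ we have
\[
\rho_Y(X\setminus S)=(t-1)\rk S-|Y\cap S|.
\]
If $\ep_Y$ occurs in $\varphi$, this number is negative for some $S$, by the hypothesis and Edmonds' theorem. Hence $\varphi=\partial x$ for some $x\in C^0_1$. Now $\partial dx=0$, and $H_i(C^i_\bullet)=0$ for all $i\ge1$ by Lemma \ref{closed}. By Lemma \ref{stairs} we may therefore assume $dx=0$. The components of $x$ then give a decomposition $\Theta=\sum_S\Theta_S$ in which
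\[
\Theta_S\wedge v_D=0\quad\text{unless}\quad|S\setminus D|>(t-1)\rk S .
\]
Choose a basis $B\subseteq X$ such that $B\cap S$ spans $V_S$, and expand $\Theta_S$ in the products $v_J$ with $J\subseteq B$. Taking $D=B\setminus J$ shows that $v_J$ occurs only if $|J\cap S|>\delta(S)$.
\end{proof}

\ssection{A vanishing theorem}\label{sec:vanishing}

Fix $t\ge2$, and suppose $|E|=(t+1)r$. In the constructions of Sections \ref{koszul} and \ref{chains}, take $n=r$ and $g(F)=t\rk F-|F|$. For $|A|=r+j$ we then have
\[
\rho_A(F)=t\rk F-|F\setminus A|,\qquad\rho_A(E)=j.
\]
In this section we improve the range in Lemma \ref{closed} by one.

\begin{theorem}\label{vanishing}
If $|A|=r+j$ with $j\ge3$, then $H_{j-1}(N(A))=0$.
\end{theorem}

The three lemmas below hold for every $j\geq 1$. Write $\rho=\rho_A$ and fix a closed set $F$. A closed set containing $F$ is a \emph{point over $F$} if its $\rho$-value is $\rho(F)+1$, and a \emph{line over $F$} if its $\rho$-value is $\rho(F)+2$. Since intersections of closed sets are closed, two distinct points meet in $F$, and two distinct lines meet in $F$ or in a point. For $S\supseteq F$ put $[S]=V_S/V_F$. Then
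\begin{equation}\label{rel}
\rho(S)-\rho(F)=t\dim[S]-|S\setminus(F\cup A)|.
\end{equation}

\begin{lemma}\label{sparse}
Let $F'\supseteq F$ be closed, and let $P_1,\dots,P_q$ be distinct points over $F$ not contained in $F'$, with $q\geq1$. Let $\nu$ be the dimension of the kernel of $\bigoplus_i[P_i]\to V/V_{F'}$.
\begin{itemize}
\item[(a)] We have $t\nu\le q-1$.
\item[(b)] If $F'=F$ and $q\ge2$, then $t\nu\le q-2$. In particular, the subspaces $[P]$ of up to three distinct points are linearly independent.
\item[(c)] The map $\bigoplus_i[P_i]\otimes[P_i]\to(V/V_{F'})^{\otimes2}$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $P_i\setminus F$ are disjoint from each other and from $F'$. So \eqref{rel} gives
\[
\rho(F'\cup P_1\cup\dots\cup P_q)-\rho(F')=q-t\nu.
\]
This is positive because $F'$ is closed, proving (a). For (b), apply (a) to $P_2,\dots,P_q$ with $F'=P_1$.

For (c), suppose $\sum_iT_i$ is a nonzero element of the kernel. After discarding some points we may assume that every $T_i$ is nonzero. Put $W=\bigoplus_i[P_i]$, and let $Z\subseteq W$ be the kernel of the map to $V/V_{F'}$. The block diagonal tensor $\sum_iT_i\in W\otimes W$ has rank at least $q$. It lies in $Z\otimes W+W\otimes Z$, so its rank is at most $2\nu\le q-1$, a contradiction.
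\end{proof}

\begin{lemma}\label{forest}
Every nonempty family of lines over $F$ contains a line on which at most three points are shared with other lines of the family.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a family of $q\ge2$ lines, with union $J$. For each point $P$ on one of these lines, let $k_P$ be the number of lines through it. Let $b_\ell$ be the number of points $P\subseteq\ell$ with $k_P\ge2$.

Consider the arrays $(x_{P,\ell})$, indexed by incident pairs, with $x_{P,\ell}\in[P]$ and $\sum_\ell x_{P,\ell}=0$ for each $P$. They form a space of dimension $\sum_P(k_P-1)\dim[P]$. Summing over $P$ maps this space into the kernel of $\bigoplus_\ell[\ell]\to[J]$. Let $\mathcal S(\mathcal L)$ be the space of arrays that map to zero, and let $s$ be its dimension. Then
\[
\dim[J]\le\sum_\ell\dim[\ell]-\sum_P(k_P-1)\dim[P]+s .
\]
An element outside $F$ that lies on two of the lines belongs to a unique point $P$, and lies on exactly $k_P$ of the lines. Hence
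\[
|J\setminus(F\cup A)|=\sum_\ell|\ell\setminus(F\cup A)|-\sum_P(k_P-1)|P\setminus(F\cup A)| .
\]
As $J$ properly contains a line, \eqref{rel} yields
\begin{equation}\label{count}
3\le\rho(J)-\rho(F)\le2q-\sum_P(k_P-1)+ts\le2q-\frac12\sum_\ell b_\ell+ts .
\end{equation}

We claim that $s=0$ for every family. If not, choose $\mathcal L$ minimal with $s>0$. By minimality, an array in $\mathcal S(\mathcal L)$ is determined by its entries on any one line $\ell$. These entries form a linear dependency among the $b_\ell$ shared points of $\ell$, so $b_\ell\ge ts+2$ by Lemma \ref{sparse}(b). Since $ts\geq2$, the right side of \eqref{count} is then at most $2-\frac12(q-2)(ts-2)\le2$, a contradiction.

So $s=0$, and \eqref{count} shows that some $b_\ell$ is less than $4$.
\end{proof}

Now let $F^+\supseteq F$ be closed, put $W=[F^+]$, and consider only the points and lines over $F$ that lie in $F^+$. An array of polynomials $f_{P,\ell}\in\Sym W$, indexed by incident pairs, is \emph{balanced} if
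\[
\sum_\ell f_{P,\ell}=0\ \text{ for every }P,\qquad \sum_Pf_{P,\ell}=0\ \text{ for every }\ell.
\]
Given a flag of subspaces and a basis adapted to it, the \emph{type} of a monomial lists how many of its factors come from each successive layer of the flag.

\begin{lemma}\label{local}
Let $(f_{P,\ell})$ be a balanced array of forms of degree $q$.
\begin{itemize}
\item[(a)] If $\ord_Pf_{P,\ell}>q/2$ for all incident pairs, then the array is zero.
\item[(b)] Suppose $q=4$, and $\ord_Pf_{P,\ell}\ge2$ and $\ord_\ell f_{P,\ell}\ge3$ for all incident pairs. Then no $f_{P,\ell}$ contains a monomial of type $(2,1,1)$ in a basis adapted to $[P]\subseteq[\ell]\subseteq W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a line $\ell$ carries at most three nonzero entries. By Lemma \ref{sparse}(b), some basis of $W$ contains disjoint bases of the corresponding subspaces $[P]$. Each monomial of $f_{P,\ell}$ must also occur in $f_{P',\ell}$ for another point $P'$, and so has degree greater than $q$. This is impossible, so every line with a nonzero entry has at least four. Each of the points involved has a nonzero entry on a second line. By Lemma \ref{forest}, there are no such lines.

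(b) Let $R=\Sym W$ if the characteristic is not two. In characteristic two, let $R$ be the quotient of $\Sym W$ by the ideal generated by the squares of linear forms. Write $R_2(U)$ for the degree two part of the same construction applied to a space $U$. In both cases $xy\mapsto x\otimes y+y\otimes x$ embeds $R_2(U)$ in $U\otimes U$.

We first show that the images $\bar f_{P,\ell}\in R$ vanish. Call a line \emph{long} if it carries at least four nonzero $\bar f_{P,\ell}$, and \emph{short} otherwise. On a short line, the comparison of monomials used in (a) gives
\[
\bar f_{P,\ell}=\sum_{P'\subseteq\ell,\ P'\ne P}u_{P,P'},\qquad u_{P,P'}\in R_2([P])\otimes R_2([P']).
\]

Suppose that a point $P$ has a nonzero entry on at most one long line. Let $F'$ be that line, or let $F'=P$ if there is none. The forms of degree four in $R$ with order at least two at $P$ map naturally to
\[
R_2([P])\otimes R_2(W/[P]),\quad\text{and then to}\quad R_2([P])\otimes R_2(V/V_{F'}).
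\]
This map kills the entry on the long line, whose order along that line is at least three. So the images of the $u_{P,P'}$ coming from the short lines through $P$ have sum zero. The points $P'$ involved are distinct and not contained in $F'$. By Lemma \ref{sparse}(c), every $u_{P,P'}$ is zero. Hence all entries at $P$ vanish.

Thus a point with a nonzero entry has nonzero entries on at least two long lines. Lemma \ref{forest}, applied to the long lines, shows that every $\bar f_{P,\ell}$ is zero. This proves (b) unless the characteristic is two, which we now assume.

For $h\in W^*$, let $D_h$ be the corresponding derivation of $\Sym W$. We have $D_h^2=0$, so $D_{h\wedge h'}=D_hD_{h'}$ extends linearly to an operator $D_\theta$ for each $\theta\in\Lambda^2W^*$. Each $f_{P,\ell}$ lies in the ideal generated by squares, so $D_\theta f_{P,\ell}$ is a linear combination of squares of linear forms.

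Suppose $\theta$ vanishes on $\Lambda^2[P]$ for every point $P$. Then $\theta\in[P]^\perp\wedge W^*$, so $D_\theta f_{P,\ell}$ has order at least one at $P$. Being a combination of squares, it has order at least two. By (a), $D_\theta f_{P,\ell}=0$ for all incident pairs.

Now fix a pair $(P,\ell)$, and let $h\in W^*$ and $h'\in[\ell]^\perp$. By Lemma \ref{sparse}(c) with $F'=\ell$, some $\theta'\in\Lambda^2([\ell]^\perp)$ agrees with $h\wedge h'$ on $\Lambda^2[P']$ for every point $P'\not\subseteq\ell$. Both forms vanish on $\Lambda^2[\ell]$. The previous paragraph therefore applies to $h\wedge h'-\theta'$, and gives
\[
D_hD_{h'}f_{P,\ell}=D_{\theta'}f_{P,\ell}.
\]
The right side is zero because $\ord_\ell f_{P,\ell}\ge3$. A monomial of type $(2,1,1)$ would survive differentiation with respect to its last two factors, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
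By Lemma \ref{closed} we may assume $\rho(G)=0$, and it suffices to show that $\overline N(A)$ has no nonzero cycle in degree $j-1$. Such a cycle assigns a form $f_\sigma\in\Sym^j(V/V_G)$ to each chain of closed sets
\[
\sigma:\quad G=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{j-1}\subsetneq F_j=E,\qquad\rho(F_i)=i.
\]
For $1\le i\le j-1$ we have $\ord_{F_i}f_\sigma\ge i+1$, and the $f_\sigma$ sum to zero when $F_i$ varies and the other members stay fixed.

Suppose the cycle is nonzero. Expand each $f_\sigma$ in a basis adapted to $\sigma$, and let $\mu=(\mu_1,\dots,\mu_j)$ be the lexicographically least type occurring in any $f_\sigma$. A change of adapted basis replaces each variable by a combination of variables from the same or earlier layers. Hence the least type occurring in $f_\sigma$ does not depend on the basis.

We claim that $\mu$ has no three consecutive entries $(\mu_i,\mu_{i+1},\mu_{i+2})=(a,b,b')$ with $a\ge2$ and $b,b'\le1$. Suppose it does. Choose $\sigma$ and a monomial of type $\mu$ in $f_\sigma$. Let $u$ be the product of its factors outside layers $i$, $i+1$ and $i+2$. Put $F=F_{i-1}$ and $F^+=F_{i+2}$, and identify $W=[F^+]$ with the span of the basis vectors in these three layers.

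For each incident pair $(P,\ell)$ over $F$ inside $F^+$, replace $F_i$ and $F_{i+1}$ in $\sigma$ by $P$ and $\ell$. Let $f_{P,\ell}\in\Sym W$ be the coefficient of $u$ in the form attached to the new chain. This array is balanced. By the choice of $\mu$, every monomial of $f_{P,\ell}$ has type lexicographically at least $(a,b,b')$, and that type occurs for the original pair. If $b+b'<a$, this contradicts Lemma \ref{local}(a). Otherwise $(a,b,b')=(2,1,1)$, which contradicts Lemma \ref{local}(b). The claim follows.

Since $j\ge3$, the conditions at $F_1$ and $F_2$ give $\mu_1\ge2$ and $\mu_1+\mu_2\ge3$. By the claim, every entry that is at most $1$ is immediately preceded by an entry that is at least $2$. Group each such entry with its predecessor, and leave the other entries as singletons. The sum over each group is at least its size, and strictly larger for the group containing $\mu_1$. Hence $\sum_i\mu_i>j$, although $f_\sigma$ has degree $j$.
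\end{proof}

\ssection{Representable polymatroids}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a representable polymatroid, and let $k\ge2$. Any two sequences of $k$ bases of $\Gamma$ with the same product can be transformed into each other by moves of the following two kinds:
\begin{itemize}
\item[1:] a swap between the bases in any two positions;
\item[2:] a replacement of the bases in the first two positions by any two bases with the same product.
\end{itemize}
\end{theorem}

Keep the notation of Section \ref{sec:vanishing}, so that $t\ge2$ and $|E|=(t+1)r$. Define a graph $\G(E)$ as follows. Its vertices are the bases that occur in partitions of $E$ into $t+1$ bases. Whenever $B$ and $B'$ occur in the same partition, and $u\in B$ and $z\in B'$ are such that $B-u+z$ and $B'-z+u$ are bases, we join $B$ to $B-u+z$.

\begin{proposition}\label{connected}
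If $\G(E)$ is nonempty, then it is connected.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be a component, and put
\[
\gamma=\sum_{B\in\mathcal H}\pi_B\ep_B\in K^0.
\]
If $B$ is a vertex, then $E\setminus B$ is a union of $t$ bases, so $\rho_B\ge0$. Consequently a set $A$ contains no vertex if $\rho_A$ takes a negative value. Call $D\subseteq E\setminus A$ a \emph{remainder} for $A$ if $E\setminus(A\cup D)$ is a disjoint union of $t-1$ bases.

\medskip
\emph{Step 1: $d\gamma$ is a $\partial$-boundary.}
Write $d\gamma=\sum_{|A|=r+1}\ep_A\otimes w_A$, so that $w_A=\sum_{z\in A}\pm\gamma_{A-z}v_z$. Let $D$ be an independent remainder for $A$. Consider the $z\in A$ for which both $A-z$ and $D+z$ are bases. The corresponding sets $A-z$ are pairwise adjacent vertices, so all or none of them lie in $\mathcal H$. The other $z$ contribute nothing modulo $V_D$, either to $w_A$ or to the same coefficient of $d\pi=0$. Therefore
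\begin{equation}\label{witness}
w_A\in V_D\quad\text{for every independent remainder $D$ for $A$.}
\end{equation}

If $\rho_A$ takes a negative value, then $w_A=0$. Otherwise the set $X=E\setminus A$ spans $V$, because $t\rk X\ge|X|=tr-1$. By \eqref{witness} and Lemma \ref{span}, $w_A$ then lies in the sum of the $V_S$ with $\rho_A(S)=0$. Thus $w_A\in V_{G_A}$.

In either case we may place $\ep_A\otimes w_A$ on the one-element chain $(G_A)$. This defines $x\in C^1_1$ with $\partial x=d\gamma$.

\medskip
\emph{Step 2: an identity for sets of size $r+2$.}
Fix $A$ of size $r+2$. For $u,z\in A$, let $\gamma_{uz}$ be the coefficient of $\ep_A$ in $\ep_u\wedge\ep_z\wedge\gamma$. Put
\[
w_u=\sum_{z\in A}\gamma_{uz}v_z=\pm w_{A-u},\qquad\Theta=\sum_{u\in A}v_u\otimes w_u.
\]
The tensor $\Theta$ is alternating. That is, it lies in $\Lambda^2V$, embedded in $V\otimes V$ by $a\wedge b\mapsto a\otimes b-b\otimes a$. We claim that $\Theta\wedge v_D=0$ for every remainder $D$ for $A$.

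We may assume that $D$ is independent. We must then show that the image $\bar\Theta$ of $\Theta$ in $(V/V_D)^{\otimes 2}$ is zero. Call $\{u,z\}\subseteq A$ \emph{good} if $A-u-z$ and $D+u+z$ are both bases. Only good pairs contribute to $\bar\Theta$, and two good pairs sharing an element give adjacent vertices. If all good pairs give vertices in the same component, then $\bar\Theta$ is either zero or equal to the analogous expression for $\pi$. The latter is zero because $d\pi=0$.

Suppose instead that the good pairs $\{u,z\}$ and $\{u',z'\}$ give vertices in different components. The two conditions defining a good pair describe the bases of two rank two matroids $M_1$ and $M_2$ on $A$, in that order. Neither $u'$ nor $z'$ forms a good pair with $u$ or with $z$. So each of them is parallel to $u$ in one matroid and to $z$ in the other. In particular, the four elements lie in two parallel classes of $M_2$.

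An element $y$ of a third parallel class of $M_2$ must be a loop of $M_1$. Otherwise it would form a good pair with $u$ or $z$ and also with $u'$ or $z'$, joining the two components. Thus $w_y=0$ for such $y$. For $y$ in the class of $u$ or of $z$, the set $D+y$ is an independent remainder for $A-y$, so $w_y\in V_{D+y}$ by \eqref{witness}. It follows that
\[
\bar\Theta=\alpha\,\bar v_u\otimes\bar v_u+\beta\,\bar v_z\otimes\bar v_z
\]
for some scalars $\alpha$ and $\beta$. Since $\bar\Theta$ is alternating and $\bar v_u,\bar v_z$ are independent, $\bar\Theta=0$.

\medskip
\emph{Step 3: $dx$ is a $\partial$-boundary.}
We have $\partial dx=dd\gamma=0$. Fix $A$ as in Step 2. The component of $dx$ in $N(A)$ is the sum of the forms $v_uw_u$, placed on the chains $(G_{A-u})$. By Lemma \ref{closed} we may assume $\rho_A\ge0$. Put $G=G_A$, and take all points over $G$.

The image of $\Theta$ in $(V/V_G)^{\otimes2}$ lies in $\sum_P\Lambda^2[P]$. If $X=E\setminus A$ spans $V$, this follows from Step 2 and Lemma \ref{span}, because a set with $\rho_A=0$ lies in $G$ and a set with $\rho_A=1$ lies in $G$ or in a point. If $X$ does not span, then $t\rk X\ge tr-2$ forces $\rk X=r-1$ and $\rho_A(X)=0$. In that case $\dim V/V_G\le1$, and the image is zero.

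If $u\in G$, then $\rho_{A-u}(G)<0$ and $w_u=0$. If $u\notin G$, then $\rho_{A-u}\ge0$, and its zeros are the zeros of $\rho_A$ together with the sets $S\ni u$ with $\rho_A(S)=1$. Hence $G_{A-u}$ is the point containing $u$ if there is one, and is $G$ otherwise. By Step 1, the image of $\Theta$ in $(V/V_G)^{\otimes2}$ is therefore $\sum_PT_P$, where
\[
T_P=\sum_{u\in A\cap(P\setminus G)}\bar v_u\otimes\bar w_u\in[P]\otimes[P].
\]
Comparing the two descriptions by means of Lemma \ref{sparse}(c), we see that each $T_P$ is alternating. So its image in $\Sym^2[P]$ is zero.

Thus our component of $dx$ is a cycle of $N^{\rm cl}(A)$ that maps to zero in $\overline N(A)$. By Lemma \ref{closed} it is a boundary.

\medskip
\emph{Step 4: conclusion.}
Theorem \ref{vanishing} gives $H_i(C^{i+1}_\bullet)=0$ for all $i\ge2$. By Step 3, Lemma \ref{stairs} applies to $x$. Together with Lemma \ref{exact}, it gives $x=dy+\partial y'$ for some $y\in C^0_1$ and $y'\in C^1_2$. Then $d\gamma=\partial x=d\partial y$, so by Lemma \ref{exact}
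\[
\gamma-\partial y=\lambda\pi
\]
for some $\lambda\in\F$. The element $\partial y$ involves only those $\ep_B$ for which $\rho_B$ takes a negative value. Hence $\gamma_B=\lambda\pi_B$ for every vertex $B$. A vertex of $\mathcal H$ shows that $\lambda=1$, and so every vertex lies in $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be the rank of $\Gamma$. Extending $\F$ if necessary, we may assume that it is infinite. Let $E$ be the set of the $kr$ factors of the common product, with repeated variables distinguished. To each copy of $x_i$ assign a generic vector of $U_i$.

By Rado's theorem (see \cite{oxley}), independent vectors can be chosen from a list of subspaces if and only if every $s$ members of the list span a space of dimension at least $s$. So a subset of $E$ is independent exactly when its product lies in $\Gamma$. Both sequences therefore lift to ordered partitions of $E$ into $k$ bases.

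It suffices to connect any two such partitions by exchanging single elements between two parts and by repartitioning the first two parts, with all parts remaining bases. Indeed, each of these operations induces a move of the first kind, a move of the second kind, or no change.

We use induction on $k$, the case $k=2$ being trivial. Let $k\ge3$. Partitions with the same last part are connected by induction. If $B$ and $B'$ are adjacent in $\G(E)$, then some partition with last part $B$ differs by a single exchange from one with last part $B'$. Proposition \ref{connected}, with $t=k-1$, completes the proof.
\end{proof}

\ssection{Powers of polymatroids}

For $c\ge1$, the products of $c$ bases of $\Gamma$ are the bases of a discrete polymatroid $\Gamma^c$ (see \cite{hh}). Its base polytope is the $c$th dilate of that of $\Gamma$, and its toric ring is the $c$th Veronese subring of that of $\Gamma$.

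\begin{theorem}\label{powers}
Let $\Gamma$ be a representable matroid or polymatroid, and let $c\ge2$. Any two sequences of bases of $\Gamma^c$ with the same length and product are connected by symmetric exchanges and their reverses. In particular, the toric ideal of $\Gamma^c$ is generated by symmetric exchange binomials.
\end{theorem}

\begin{proof}
Let the sequences have length $s$. Factor each of their terms into $c$ bases of $\Gamma$. This gives two sequences of $cs$ bases of $\Gamma$, each divided into $s$ consecutive blocks of length $c$. Join them by the moves of Theorem \ref{main}, and follow the products of the blocks.

Since $c\ge2$, the first two positions lie in the same block, so a move of the second kind changes none of these products. Neither does a swap within a block. A swap between different blocks induces a swap between two bases of $\Gamma^c$. Now apply Lemma \ref{swap} to $\Gamma^c$.
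\end{proof}

Larson's binary matroid \cite{larson} shows that the bound $c\ge2$ in Theorem \ref{powers} is best possible. It also shows that moves of the second kind cannot be removed from Theorem \ref{main} when $k=2$.

\end{document}
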